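\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\hn}{h_{\rm net}}
\newcommand{\hb}{\bar h}

\begin{document}

\title{How much of a network's chaos can one electrode see?\\
The $\eps$-entropy of field potentials at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical $\eps$-entropies of brain signals and of model networks suggest that
coherent dynamics at large scales coexists with noise-like dynamics at small
scales. We prove laws for this scale dependence which hold in any network of $N$
neurons, whatever its equations and connectivity. The only assumption is that the
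electrode weights the neurons with some random heterogeneity. Well above the
resolution $\eps=N^{-1/2}$, the electrode sees only the population average. Below
it, extensive entropy production forbids any plateau of the mean $\eps$-entropy
until $\eps$ is exponentially small in $N$. For spiking networks we then determine
all possible curves. Up to an error of order $\log N$, which is optimal, the mean
$\eps$-entropy is a concave function of $\log(1/\eps)$, with slope at most one,
that reaches the entropy rate of the whole network by $\eps=2^{-N}$. Every such
function occurs. The same function describes electrode arrays, since $M$
electrodes at resolution $\eps$ see as much as one at resolution $\eps^M$.
Finally, we solve a deterministic integrate-and-fire network with nearly
exponential interspike intervals and $N$ positive Lyapunov exponents. Its field
potential shows, in turn, the plateau of a one-dimensional chaotic map, the
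logarithmic growth of noise, and saturation at an extensive Kolmogorov--Sinai
entropy.
\end{abstract}

\section{Introduction}

Cortical neurons fire much like Poisson processes, yet the electroencephalogram
(EEG) can look low-dimensional. El Boustani and Destexhe [2009] proposed that
these two observations belong to different scales of one system. In the EEG of
sleep and of pathological states, and in simulated integrate-and-fire networks,
they found an $\eps$-entropy [Gaspard \& Wang, 1993] with a plateau at large
$\eps$ and noise-like growth at small $\eps$. They attributed the growth to
high-dimensional microscopic dynamics.

This picture goes back to numerical work on globally coupled maps, where the
crossover was located near $N^{-1/2}$ [Shibata \& Kaneko, 1998; Cencini et al.,
1999; reviewed in Cencini et al., 2000; Boffetta et al., 2002]. Other shapes are
also known. A local observable of a weakly coupled lattice, for example, shows a
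staircase of plateaus [Olbrich et al., 1998]. Simulations of spiking networks have
since displayed extensive chaos [Monteforte \& Wolf, 2010] and irregular
collective motion [Luccioli \& Politi, 2010], and the Lyapunov spectrum of large
random rate networks has been derived [Clark, 2026]. Two recent studies treat the
separation of scales analytically. Ahmad and Tanzi [2026] prove that weakly
coupled expanding maps have negative mean-field Lyapunov exponents despite their
microscopic chaos. Matsumoto and Sasa [2026] use a Gaussian approximation to
recover the macroscopic Kolmogorov--Sinai (KS) entropy from a master equation.
Both let the system size diverge before the observation time. Neither gives the
entropy of a finite network as a function of resolution.

In this paper we obtain that function for arbitrary spiking networks, at finite
$N$ and for recordings of any length (Theorems~\ref{shape} and~\ref{converse}).
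For spikes as well as analog variables, we show that extensive entropy must appear
as noise from the scale $N^{-1/2}$ downwards (Theorem~\ref{noplateau}). We then
prove the proposed coexistence in a deterministic recurrent network
(Theorem~\ref{model}).

An electrode acts as a random projection. The usual arguments for projections
[Hunt \& Kaloshin, 1997] and for hash functions [Carter \& Wegman, 1979; Chung et
al., 2013] bound the probability that two states give the same reading. We use
such bounds too, but they act on one time step: the weights never change, so this
probability need not decay with the length of the recording. Our main proofs
instead convert precision into additional electrodes and apply Shannon's
inequalities to entire recordings. Related ideas are the scale-by-scale analysis
of projections [Hochman \& Shmerkin, 2012], the concavity of the mean entropy of
random subsets [Han, 1978], and a bound of that type for random projections over
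finite fields [Cai \& Zhu, 2026].

\section{Methods}

This section defines the signals, collects two elementary estimates and
introduces the neuron model used in the examples. Logarithms are natural, $H$ is
Shannon entropy, $\eta(p)=-p\log p-(1-p)\log(1-p)$, and $N\ge2$. We often use the
fact that a Hamming ball of radius $\gamma N$ in $\{0,1\}^N$, with
$\gamma\le1/2$, has at most $e^{N\eta(\gamma)}$ points.

\subsection{Network activity and field potential}

The activity is a sequence $X(1),\dots,X(T)$ in $[-1,1]^N$ with an arbitrary
probability law. In a deterministic network this law comes from the initial
condition. We call $X$ a \emph{raster} if $X(t)\in\{0,1\}^N$, as for spikes
counted in bins shorter than the refractory period. For a finite-valued sequence
$Z$ we write
\[
 \HH(Z)=\frac1T H\big(Z(1),\dots,Z(T)\big),\qquad
 \HH(Z\mid Z')=\HH(Z,Z')-\HH(Z').
\]
No constant below depends on $T$, so transient activity is covered. For stationary
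activity we also allow $T=\infty$, meaning the limit $T\to\infty$. The entropy of
a raster is $\hn=\HH(X)$. If the network is deterministic and stationary, and its
spikes determine its state, then $\hn$ at $T=\infty$ is the KS entropy.

The field potential is
\begin{equation}
 Y_w(t)=\frac1N\sum_{i=1}^N w_iX_i(t).
\end{equation}
The weights are drawn once, independently of each other and of $X$, with $w_i$
uniform on $[\bar w_i-\frac12,\bar w_i+\frac12]\subset[-A,A]$. The means
$\bar w_i$ are arbitrary and describe the recording geometry. Since $A$ may be
large, the relative heterogeneity may be small. Unless stated otherwise, $C$
denotes constants depending only on $A$.

\subsection{The $\eps$-entropy}

We label boxes of width $\eps$ by $[y]_\eps=\lfloor(y+\theta)/\eps\rfloor$ and
average over the origin $\theta$, which is uniform on $[0,\eps)$:
\begin{equation}
 h(Y,\eps)=\E_\theta\,\HH([Y]_\eps),\qquad
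 h_w(\eps)=h(Y_w,\eps),\qquad \hb(\eps)=\E_w h_w(\eps).
\end{equation}
Entropies are always computed at fixed $w$ and $\theta$, and averaged afterwards.
For $M$ electrodes with independent weights and origins, $\hb_M(\eps)$ is the
mean joint entropy $\HH$ of their $M$ label sequences.

The corresponding quantity for the whole network, at root-mean-square precision
$\delta$ per neuron, is
\[
 R(\delta)=\inf_q\HH(q(X)).
\]
Here $q$ ranges over finite-valued measurable maps with
$\|q(s)-s\|_2\le\delta\sqrt N$ for all possible states $s$. For a raster,
rounding $q(X(t))$ misclassifies at most $4\delta^2N$ neurons. Hence
\begin{equation}\label{round}
 R(\delta)\ge\hn-N\eta(4\delta^2)\qquad(\delta^2\le1/8).
\end{equation}

Let $g(b)=\log(1+b)+b\log(1+1/b)+\min(b,1)\log2$. This function is concave and
increasing, tends to $0$ as $b\to0$, and satisfies $g(b)\le\log(1+b)+2$.

\begin{lemma}\label{cont}
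(a) An integer variable $Z$ with $\E|Z|\le b$ has $H(Z)\le g(b)$.

(b) Let $d$ be the time average of $\E|Y(t)-Y'(t)|$. With a common origin,
$\E_\theta\HH([Y]_\eps\mid[Y']_\eps)\le g(d/\eps)$. In particular
$|h(Y,\eps)-h(Y',\eps)|\le g(d/\eps)$.

(c) If $\eps'\le\eps$, then
$h(Y,\eps)-\log2\le h(Y,\eps')\le h(Y,\eps)+\log(3\eps/\eps')$.
\end{lemma}

\begin{proof}
(a) The geometric law maximizes $H(|Z|)$ at fixed mean, which gives the first two
terms of $g$. The sign costs at most $\PP(Z\ne0)\log2$. (b) We have
$\E_\theta|[y]_\eps-[y']_\eps|=|y-y'|/\eps$. Apply (a) to the difference of the
labels at each time, then use Jensen's inequality. (c) A small box meets at most
two large ones, and a large box meets at most $\eps/\eps'+2$ small ones.
\end{proof}

By Jensen's inequality again, (a) and (b) remain valid when both the entropy and
the mean error are averaged over the weights.

\subsection{Patterns that give the same reading}

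For $s,s'\in\{0,1\}^N$, let $\chi(s,s')$ be the probability over $w$, at fixed
$\theta$, that $w\cdot s/N$ and $w\cdot s'/N$ lie in the same box.

\begin{lemma}\label{coll}
(a) If $s$ and $s'$ differ in $d\ge1$ places, then
$\chi(s,s')\le3N\eps/\sqrt d$.

(b) If a pattern has law $P$ and $D$ is its label, then for every set $S$ of
patterns
\[
 \E_wH(D)\ge-\sum_{s\in S}P(s)\log\sum_{s'\in S}P(s')\chi(s,s')-1 .
\]

(c) Every raster satisfies $0\le\hn-\hb(\eps)\le\log(1+3N2^N\eps)$.
\end{lemma}

\begin{proof}
(a) A common box forces $|w\cdot(s-s')|<N\eps$. Hyperplane sections of the unit
cube have volume at most $\sqrt2$ [Ball, 1986], so $w\cdot(s-s')$ has density at
most $\sqrt{2/d}$.

(b) At fixed $w$,
\[
 H(D)\ge P(S)H(D\mid S)
 =-\sum_{s\in S}P(s)\log P\{s'\in S:D(s')=D(s)\}+P(S)\log P(S).
\]
The last term is at least $-1$. Average over $w$ with Jensen's inequality.

(c) The labels are functions of $X$, so $\hn-\hb$ is the mean of
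$\HH(X\mid[Y_w]_\eps)$. This is at most the mean logarithm of the number of
patterns in the box of $X(t)$. By (a), that number has mean at most
$1+3N2^N\eps$.
\end{proof}

\subsection{Deterministic integrate-and-fire neurons}\label{neurons}

The examples use perfect integrators with threshold $0$, whose reset depends on
the overshoot. Neuron $i$ has potential $V_i<0$ and receives an input
$I_i(t)\ge0$. If $V_i+I_i<0$, it stays silent and its potential becomes
$V_i+I_i$. Otherwise it fires, $X_i(t)=1$, and is reset to
\begin{equation}
 V_i(t+1)=\log\frac{e^{V_i(t)+I_i(t)}-1}{e^{I_i(t)}-1}.
\end{equation}
In terms of $z_i=e^{V_i}$ and $p_i=1-e^{-I_i}$, the rule reads
\begin{equation}\label{baker}
 z_i\mapsto\frac{z_i}{1-p_i}\quad\text{if } z_i<1-p_i,\qquad
 z_i\mapsto\frac{z_i-(1-p_i)}{p_i}\quad\text{otherwise (spike).}
\end{equation}
This is the expanding part of a generalized baker's map. It is also a discrete
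form of time rescaling [Brown et al., 2002].

The inputs may depend on earlier spikes and on an auxiliary initial variable. We
take $z(1)$ uniform on $[0,1)^N$ and independent of that variable. Each branch of
(\ref{baker}) maps its interval affinely onto $[0,1)$. By induction, $z(t)$ is
therefore uniform given the auxiliary variable and all spikes before time $t$.
Under the same conditioning, \emph{the $X_i(t)$ are independent, and $X_i(t)=1$
with probability $p_i(t)$}.

\section{Coherent dynamics at large scales}

At coarse resolution, the heterogeneity of the weights is invisible, however
strongly the neurons are correlated.

\begin{proposition}\label{large}
For any activity and any $\eps>0$,
\[
 \E_w\big|h_w(\eps)-h(Y_{\bar w},\eps)\big|\le g\Big(\frac1{\eps\sqrt{12N}}\Big).
\]
\end{proposition}

\begin{proof}
Given $X$, the difference $Y_w(t)-Y_{\bar w}(t)$ has mean zero and variance
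$\|X(t)\|_2^2/(12N^2)\le1/(12N)$. Apply Lemma~\ref{cont}(b).
\end{proof}

The bound vanishes as $\eps\sqrt N\to\infty$. A plateau in this range is thus a
property of the population average $Y_{\bar w}$ alone.

\section{Noise-like dynamics at small scales}

Below $N^{-1/2}$, the entropy that the electrode has not yet seen forces the
curve to rise. The following inequality needs no independence, mixing or
smoothness. It applies to membrane potentials and firing rates as well as spikes.

\begin{theorem}\label{noplateau}
There is an absolute constant $c>0$ such that, for any activity, any
$\eps\le N^{-1/2}$ and any integer $K\ge2$,
\begin{equation}\label{increment}
 \hb(\eps/K^2)-\hb(\eps)\ \ge\ c\,\frac{R(8/K)-\hb(\eps)}{N}-2g(1/K).
\end{equation}
\end{theorem}

\begin{proof}
We construct many copies of the electrode. They nearly agree at resolution
$\eps$, but at resolution $\eps/K^2$ their differences reveal the network state.

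\emph{The copies.} Put $\rho=1/\lceil K/(\eps\sqrt N)\rceil$. Since
$\eps\sqrt N\le1$,
\begin{equation}\label{rho}
 \frac{\eps\sqrt N}{2K}\le\rho\le\frac{\eps\sqrt N}{K}.
\end{equation}
Cut the range of each $w_i$ into $1/\rho$ equal intervals. Let $v_i$ be the
centre of one of them, chosen uniformly and independently for each $i$. Let
$u^1,\dots,u^{2n}$ be independent and uniform on $[-\frac12,\frac12]^N$, where
$n$ is fixed below. Each $w^j=v+\rho u^j$ has the law of $w$. With a single
origin $\theta$, uniform on $[0,\eps)$, define
\[
 B=[Y_v]_\eps,\qquad B^j=[Y_{w^j}]_\eps,\qquad D^j=[Y_{w^j}]_{\eps/K^2}.
\]
Let $\Gamma$ be the left side of (\ref{increment}). The grids are nested, and
$\theta$ is also uniform modulo $\eps/K^2$. Thus $\E\HH(D^j\mid B^j)=\Gamma$.
Moreover $\E|Y_{w^j}(t)-Y_v(t)|\le\rho/\sqrt{12N}\le\eps/K$. By
Lemma~\ref{cont}(b), both $\E\HH(B^j\mid B)$ and $\E\HH(B\mid B^j)$ are at most
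$g(1/K)$. Hence
\begin{equation}\label{copies}
 \E\HH(D^j\mid B)\le\Gamma+g(1/K),\qquad \E\HH(B)\le\hb(\eps)+g(1/K).
\end{equation}

\emph{Reconstruction.} Let $U$ be the $n\times N$ matrix with rows
$u^{2k}-u^{2k-1}$. The entries of $\sqrt6\,U$ are independent, centred, bounded
by $\sqrt6$ and of variance one. The least singular value of such a matrix is at
least $\sqrt n-C_1\sqrt N-t$ with probability at least $1-2e^{-c_1t^2}$, for
absolute constants $C_1,c_1$ [Vershynin, 2012, Theorem 5.39]. Take $n=C_0N$ with
$C_0$ a large absolute integer. Then the event $G$ that the least singular value
of $U$ is at least $\sqrt n/4$ has probability at least $1/2$.

The difference $D^{2k}(t)-D^{2k-1}(t)$ determines $\rho\,(UX(t))_k/N$ to within
$\eps/K^2$. By (\ref{rho}), each coordinate of $UX(t)$ is then known to within
$2\sqrt N/K$, and the whole vector to within $2\sqrt{nN}/K$ in Euclidean norm.
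On $G$, least squares recovers $X(t)$ to within $8\sqrt N/K$. Therefore, on $G$,
\[
 R(8/K)\le\HH(D^1,\dots,D^{2n})\le\HH(B)+\sum_{j=1}^{2n}\HH(D^j\mid B).
\]

\emph{Averaging.} The sum is always nonnegative. The event $G$ depends only on
the $u^j$, whereas $\HH(B)$ depends only on $(v,\theta)$. The mean of the sum is
thus at least $\frac12\big(R(8/K)-\E\HH(B)\big)$. With (\ref{copies}),
\[
 2n\big(\Gamma+g(1/K)\big)\ge\tfrac12\big(R(8/K)-\hb(\eps)-g(1/K)\big).
\]
This gives (\ref{increment}) with $c=1/(4C_0)$.
\end{proof}

\begin{corollary}\label{extensive}
Suppose that the entropy is extensive, $R(\delta)\ge\alpha N$ with
$\alpha,\delta>0$. There are positive constants $K,c',C'$, depending only on
$\alpha$ and $\delta$, with the following properties. Whenever $\eps\le N^{-1/2}$
and $\hb(\eps)\le\alpha N/2$, dividing $\eps$ by $K^2$ raises $\hb$ by at least
$c\alpha/4$. Moreover, for all $\eps\le N^{-1/2}$,
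\begin{equation}\label{growth}
 \hb(\eps)\ge c'\min\Big\{\log\frac1{\eps\sqrt N},\,N\Big\}-C'.
\end{equation}
\end{corollary}

\begin{proof}
Choose $K$ with $8/K\le\delta$ and $2g(1/K)\le c\alpha/4$. The first claim
follows from (\ref{increment}). Along the nested scales
$\eps_j=N^{-1/2}K^{-2j}$ the entropy does not decrease, so
$\hb(\eps_j)\ge\min\{jc\alpha/4,\alpha N/2\}$. Lemma~\ref{cont}(c) covers the
scales in between.
\end{proof}

Since $|Y_w|\le A$, we always have
\begin{equation}\label{trivial}
 \hb(\eps)\le\log(1/\eps)+C\qquad(\eps\le1).
\end{equation}
The condition $\hb(\eps)\le\alpha N/2$ therefore holds down to exponentially
small $\eps$. Throughout this range, no plateau can span a factor $K^2$ in
resolution. By (\ref{round}), the corollary applies to any family of rasters with
$\hn/N$ bounded away from zero.

For rasters, the one-step collision argument supplies an explicit slope in
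(\ref{growth}), although it does not exclude intermediate plateaus.

\begin{proposition}\label{slope}
Fix $0<\alpha\le\log2$. Let $q$ be the time-averaged probability that the pattern
$X(t)$ has conditional probability at most $e^{-\alpha N}$ given the earlier
patterns (for $T=\infty$, take the lower limit). Then
$q\ge(\hn-\alpha N-1)/(N\log2)$, and
\[
 \hb(\eps)\ge q\log\frac1{\eps\sqrt N}-C_\alpha
 \qquad\text{for } e^{-\alpha N/2}\le\eps\le N^{-1/2}.
\]
\end{proposition}

\begin{proof}
Fix $t$ and the earlier patterns. Let $P$ be the conditional law of $X(t)$ and
$S=\{s:P(s)\le e^{-\alpha N}\}$. Then
\[
 H(P)\le\alpha N+P(S)\log\frac{2^N}{P(S)}\le\alpha N+P(S)N\log2+1.
\]
Averaging gives the bound on $q$. Next choose $\gamma<1/2$ with
$\eta(\gamma)=\alpha/2$. Separating the patterns within distance $\gamma N$ of
$s$ from the others, we find
\[
 \sum_{s'\in S}P(s')\chi(s,s')\le e^{-\alpha N/2}+3\eps\sqrt{N/\gamma}
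 \le(1+3/\sqrt\gamma)\,\eps\sqrt N .
\]
Apply Lemma~\ref{coll}(b) and average over the past and over $t$. This bounds
$\hb$ from below, because the earlier patterns determine the earlier labels.
\end{proof}

\section{Which curves can a spiking network produce?}

We now describe the whole curve for rasters. Put $x=\log(1/\eps)$ and $L=N\log2$.
We call a function $\Phi$ on $[0,\infty)$ a \emph{profile} if it is concave and
nondecreasing, satisfies $0\le\Phi(x)\le x$, and is constant for $x\ge L$.

\begin{theorem}\label{shape}
Every raster has a profile $\Phi$, with $\Phi(L)=\hn$, such that the following
hold.

(a) For all $M\ge1$ and $x\ge0$,
\begin{equation}\label{law}
 \big|\hb_M(e^{-x})-\Phi(Mx)\big|\le CM\log N .
\end{equation}

(b) With probability at least $1-2/N$, a single electrode satisfies, for all
$x\ge0$ simultaneously,
\[
 \big|h_w(e^{-x})-\Phi(x)\big|\le C\big(1+\sqrt{\min(x,N)}\,\big)\log N .
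\]
\end{theorem}

\begin{proof}
\emph{Step 1: a reading is almost a residue.} For an integer $Q\ge1$, put
\[
 W_i=\lfloor Qw_i\rfloor,\qquad Z_Q(t)=W\cdot X(t)\bmod Q,\qquad
 \varphi(Q)=\E_w\HH(Z_Q).
\]
Each $Qw_i$ is uniform on an interval of length $Q$. Hence $W\bmod Q$ is uniform
on $(\mathbb Z/Q\mathbb Z)^N$.

The label of $Y_w(t)$ at resolution $1/(NQ)$ exceeds $W\cdot X(t)$ by an integer
between $0$ and $N$. Since $|W\cdot X(t)|\le(A+1)NQ$, the residue $Z_Q(t)$ leaves
at most $2(A+1)N+1$ possible values of $W\cdot X(t)$. Finally, the labels at
resolutions $1/(NQ)$ and $e^{-x}$ determine each other up to $3Ne^{|x-\log Q|}$
possibilities. Thus, for all $w$ and $\theta$,
\begin{equation}\label{residue}
 \max\big\{\HH([Y_w]_{e^{-x}}\mid Z_Q),\ \HH(Z_Q\mid[Y_w]_{e^{-x}})\big\}
 \le|x-\log Q|+C\log N .
\end{equation}
Write $f(x)=\hb(e^{-x})$. The right side of (\ref{residue}) also bounds
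$|h_w(e^{-x})-\HH(Z_Q)|$ and $|f(x)-\varphi(Q)|$.

\emph{Step 2: a residue splits into independent readings.} Let
$Q=Q_1\cdots Q_k$ with pairwise coprime factors. By the Chinese remainder
theorem, the vectors $W\bmod Q_j$ are independent and uniform, and $Z_Q$ is
equivalent to the list of sequences $W\cdot X\bmod Q_j$. Entropy is submodular:
\[
 \HH(Z,Z',Z'')+\HH(Z)\le\HH(Z,Z')+\HH(Z,Z'').
\]
For pairwise coprime $Q_1,Q_2,Q_3$, it follows that
\[
 \varphi(Q_1Q_2Q_3)+\varphi(Q_1)\le\varphi(Q_1Q_2)+\varphi(Q_1Q_3).
\]
Given $x,y\ge0$, let $Q_1$ be the largest power of $2$ not exceeding $e^x$. Let
$Q_2$ and $Q_3$ be the largest powers of $3$ and $5$ not exceeding $e^y$. Step~1
then gives
\begin{equation}\label{mid}
 f(x)+f(x+2y)\le2f(x+y)+\kappa,\qquad \kappa=C\log N .
\end{equation}

\emph{Step 3: the profile.} The error in (\ref{mid}) does not accumulate, by a
standard argument [Ng \& Nikodem, 1993]. On any compact interval, let $d$ be the
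chord of $f$ minus $f$. This function is bounded and vanishes at both ends. Each
point of the interval is the midpoint of an end and of another point of the
interval. So (\ref{mid}) gives $2\sup d\le\sup d+\kappa$, that is, $d\le\kappa$.
The least concave majorant $\hat f$ of $f$ on $[0,L]$ is the supremum of the
chords. Hence $f\le\hat f\le f+\kappa$.

We know that $0\le f\le\hn\le L$, and $f(x)\le x+C$ by (\ref{trivial}). After
enlarging $\kappa$, Lemma~\ref{coll}(c) gives $f(x)\ge\hn-\kappa$ for $x\ge L$.
Define
\[
 \Phi(x)=\min\{x,\ \hn,\ \hat f(x)+\kappa\}\quad(x\le L),\qquad
 \Phi(x)=\hn\quad(x>L).
\]
On $[0,L]$ this function is concave and attains its maximum $\hn$ at $L$. It is
therefore nondecreasing, and it is a profile. The bounds just listed give
$|f-\Phi|\le C\log N$, which is (a) for $M=1$.

\emph{Step 4: arrays.} If $M>N$, then (\ref{law}) is trivial, since both terms
lie in $[0,L]$. Let $M\le N$, and let $\pi_j\le N^2$ be the $j$th prime, for
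$j\le N$. To electrode $j$ assign the modulus $Q_j$, the largest power of $\pi_j$
not exceeding $e^x$. Then $|x-\log Q_j|\le2\log N$. By (\ref{residue}), replacing
the $M$ label sequences by their residues changes the joint entropy by at most
$CM\log N$. The electrodes are independent, so by Step~2 the mean joint entropy
of the residues is exactly $\varphi(Q_1\cdots Q_M)$. By Step~1, this is within
$CM\log N$ of $f(Mx)$. This proves (a).

\emph{Step 5: a single electrode.} Let $P_k=\pi_1\cdots\pi_k$ for
$0\le k\le N$. By Step~2, $\HH(Z_{P_k})$ is a function of $k$ independent vectors
$W\bmod\pi_j$. Changing the $j$th vector changes it by at most $b_j=\log\pi_j$,
and $\sum_jb_j^2\le2\log N\log P_k$. For $k\ge1$, the bounded differences
inequality [McDiarmid, 1989] bounds the probability of a deviation larger than
$t$ by $2\exp(-2t^2/\sum_jb_j^2)$. Hence
\[
 |\HH(Z_{P_k})-\varphi(P_k)|\le\sqrt{2\log P_k}\,\log N
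\]
fails with probability at most $2/N^2$. It thus holds for all $k\le N$ with
probability at least $1-2/N$. As $P_N>2^N$, each $x\le L$ satisfies
$0\le x-\log P_k\le2\log N$ for some $k$, and (\ref{residue}) gives (b). For
$x>L$, use $h_w(e^{-L})-\log2\le h_w(e^{-x})\le\hn$.
\end{proof}

A concave nondecreasing function that stops rising never rises again. So, beyond
the $\log N$ error, a spiking network cannot produce a staircase. Concavity also
gives
\begin{equation}\label{twosided}
 \hn\min\{1,x/L\}-C\log N\ \le\ \hb(e^{-x})\ \le\ \min\{x,\hn\}+C .
\end{equation}
In words, $k\le N$ bits of precision reveal at least a fraction $k/N$ of the
entropy of the network, up to $O(\log N)$. In the other direction, any measured
slope bounds the entropy that remains hidden. For $0\le x<x'\le L$,
\begin{equation}\label{certificate}
 \hn\le\hb(e^{-x'})+L\,\frac{\hb(e^{-x'})-\hb(e^{-x})+C\log N}{x'-x}.
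\end{equation}

\section{Models realizing every profile}

Theorem~\ref{shape} lists all the constraints. To show this, we first compute the
profile for a simple class of rasters.

\begin{lemma}\label{uniform}
Let $k(t)\in\{0,\dots,N\}$ be a stationary sequence. Suppose that, given this
sequence, the patterns $X(t)$ are independent and $X(t)$ is uniform on a set
$S_{k(t)}$. Then for all $x\ge0$
\[
 \big|\hb(e^{-x})-\E\min\{x,\log|S_{k(1)}|\}\big|\le C\log N .
\]
\end{lemma}

\begin{proof}
For the label sequence $D$, the entropy $\HH(D)$ is within $\log(N+1)$ of
$\HH(D\mid k)=H(D(1)\mid k(1))$. Given $k(1)=j$, the entropy of $D(1)$ is at most
$\min\{x+C,\log|S_j|\}$. By Lemma~\ref{coll}, its mean over $w$ is at least
\[
 -\log\big(|S_j|^{-1}+3Ne^{-x}\big)-1\ge\min\{x,\log|S_j|\}-C\log N.\qedhere
\]
\end{proof}

\begin{theorem}\label{converse}
For every profile $\Phi$ there is a stationary deterministic population of $N$
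integrate-and-fire neurons, with quasi-periodic input, such that
$|\hb(e^{-x})-\Phi(x)|\le C\log N$ for all $x\ge0$.
\end{theorem}

\begin{proof}
The right derivative of $\Phi$ is nonincreasing and right-continuous, lies in
$[0,1]$, and vanishes from $L$ on. It is therefore the tail $\PP(\Lambda>x)$ of
a random variable $\Lambda\in[0,L]$, and $\Phi(x)=\E\min\{x,\Lambda\}$. Realize
$\Lambda$ as a function of a uniform phase $\omega$ on the circle. Let
$\omega(t)$ rotate by an irrational angle, and put
$k(t)=\lfloor\Lambda(\omega(t))/\log2\rfloor$. Give the input $\log2$ to the
neurons $i\le k(t)$, and no input to the others. By Section~\ref{neurons},
Lemma~\ref{uniform} applies with $|S_k|=2^k$.
\end{proof}

In particular, both sides of (\ref{twosided}) are attained up to $O(\log N)$.

\section{Can one network display all the regimes?}

We now couple the neurons of Section~\ref{neurons} through their spikes, with no
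time-dependent drive and no noise. Let $m(t)=N^{-1}\sum_iX_i(t)$ be the
population rate. Every neuron receives the input corresponding to
\begin{equation}
 p_i(t)=F(m(t-1)),\qquad F(m)=\max\{r+\Delta-\beta|m-r|,\ r-\Delta\}.
\end{equation}
Here $0<\Delta<r\le1/4$, and the gain $\beta\in(0,2)$ is rational. The feedback
is excitatory at low rates and inhibitory at high rates. The raster is a Markov
chain with positive transition probabilities, and we draw $X(0)$ from its
stationary law. We take $\bar w_i=1$ and $T=\infty$. In this section, constants
may depend on $r$, $\Delta$ and $\beta$.

\begin{theorem}\label{model}
This deterministic network has the following properties.

(a) \emph{Extensive chaos.} It has $N$ Lyapunov exponents equal to
$\lambda=\E\,\eta(F(m))\ge\eta(r-\Delta)>0$, and its KS entropy is
$\hn=N\lambda$.

(b) \emph{Poisson-like discharges.} The interspike interval $\tau$ of each neuron
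satisfies
\[
 (1-r-\Delta)^n\le\PP(\tau>n)\le(1-r+\Delta)^n .
\]
Thus $r\tau$ tends to the unit exponential law as $r\to0$ and $\Delta/r\to0$,
uniformly in $N$ and $\beta$.

(c) \emph{Low-dimensional plateau.} If $N\to\infty$, $\eps\to0$ and
$\eps\sqrt N\to\infty$, then
\[
 \E_w\big|h_w(\eps)-\max\{\log\beta,0\}\big|\to0 .
\]

(d) \emph{Noise-like range.} For some $c_2>0$ and all
$e^{-c_2N}\le\eps\le N^{-1/2}$,
\[
 \Big|\hb(\eps)-\log\frac1{\eps\sqrt N}\Big|\le C .
\]

(e) \emph{Saturation.} For all $\eps\le1$,
\[
 \big|\hb(\eps)-\E\min\{\log(1/\eps),\,N\eta(m)\}\big|\le C\log N ,
\]
and $\hb(\eps)\to N\lambda$ as $\eps\to0$ at fixed $N$.
\end{theorem}

\begin{proof}
(a) The state is $(z(t),X(t-1))$. By Section~\ref{neurons}, the product of
Lebesgue measure and the stationary law of the chain is invariant. Every branch
of (\ref{baker}) expands by at least $1/(1-r+\Delta)$, so $X(0),X(1),\dots$
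determine $z(1)$. The system is thus isomorphic to the ergodic Markov shift,
whose entropy is $N\E\eta(F(m))$. The Jacobian in $z$ is diagonal, with entry
$1/p_i$ after a spike and $1/(1-p_i)$ otherwise. The ergodic theorem gives the
exponents.

(b) Given any past, a neuron fires with probability in $[r-\Delta,r+\Delta]$.

For the remaining parts, note that $Nm(t+1)$ is binomial given the past, and that
$F$ is $\beta$-Lipschitz. We have
\begin{equation}\label{fluct}
 \E|m(t+1)-F(m(t))|\le N^{-1/2},\qquad \E|Y_w(t)-m(t)|\le N^{-1/2}.
\end{equation}

(c) By Proposition~\ref{large}, it suffices to find the limit of $h(m,\eps)$.
This is a stochastic stability statement in the spirit of Kifer [1988]. We prove
it directly, since $\eps$ and the fluctuations vanish together.

\emph{Upper bound.} Put $b=\max\{\beta,1\}$, fix an integer $\ell\ge2$, and let
$\eps'=\eps/(\ell b^\ell)$. Sample the rate every $\ell$ steps and extrapolate
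in between:
\[
 J_j=\lfloor m(j\ell)/\eps'\rfloor,\qquad
 \hat m(j\ell+t)=F^t(\eps'J_j)\quad(0\le t<\ell).
\]
For $t\le\ell$, (\ref{fluct}) gives
$\E|m(j\ell+t)-F^t(m(j\ell))|\le\ell b^\ell N^{-1/2}=o(\eps')$. Hence
$\E|m(t)-\hat m(t)|\le\eps/\ell+o(\eps)$ at all times. Also, for large $N$, the
integer $J_{j+1}-\lfloor F^\ell(\eps'J_j)/\eps'\rfloor$ has mean absolute value
at most $b^\ell+2$. By Lemma~\ref{cont}(a),
$H(J_{j+1}\mid J_j)\le\ell\log b+4$. Apply Lemma~\ref{cont}(b) to $m$ and
$\hat m$ at finite $T$, and let $T\to\infty$. This gives
\[
 h(m,\eps)\le\log b+4/\ell+g\big(1/\ell+o(1)\big).
\]
Let $N\to\infty$ and then $\ell\to\infty$. This proves the upper bound and
settles the case $\beta\le1$.

\emph{Lower bound for $\beta>1$.} Divide the line into
$E_-=[r-2\Delta/\beta,r)$, $E_+=[r,r+2\Delta/\beta]$ and the remainder $E_0$.
Let $\sigma(t)$ be the index of the piece containing $m(t)$. The count $Nm(t)$
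has transition probabilities $B_k(F(j/N))$ from $j$ to $k$, where
$B_k(p)=\binom Nkp^k(1-p)^{N-k}$.

As $j/N$ runs through $E_-$ or through $E_+$, the values $F(j/N)$ form an
arithmetic progression of step $\beta/N$ in $[r-\Delta,r+\Delta]$. The function
$B_k$ is unimodal, has integral $1/(N+1)$ over $[0,1]$, and is at most $C/\sqrt N$
on that interval. The sum of a unimodal function over a progression is at most
its integral divided by the step, plus its largest term. So for every $k$
\[
 \sum_{j:\,j/N\in E_\sigma}B_k(F(j/N))\le a_\sigma,\qquad
 a_\pm=\frac1\beta+\frac C{\sqrt N},\quad a_0=N+1 .
\]
We use this bound to sum successively over the counts at times $1,\dots,T$, and
then sum over the $N+1$ values of the next count. This yields
\[
 \PP(\sigma(1)=\sigma_1,\dots,\sigma(T)=\sigma_T)\le(N+1)\prod_{t=1}^Ta_{\sigma_t}.
\]
Therefore $\HH(\sigma)\ge-\E\log a_{\sigma(1)}$. Since $2\Delta/\beta>\Delta$,
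Hoeffding's inequality shows that $\PP(m\in E_0)$ is exponentially small in $N$.
Thus $\HH(\sigma)\ge\log\beta-o(1)$.

The label $[m(t)]_\eps$ determines $\sigma(t)$ unless its box contains $r$ or
$r\pm2\Delta/\beta$. So $h(m,\eps)\ge\HH(\sigma)-\xi_N\log3$, where $\xi_N$ is
the probability that $m$ lies within $\eps$ of one of these three points. To show
that $\xi_N\to0$, it suffices to check that no weak limit $\mu$ of the laws of
$m$ has an atom there.

By (\ref{fluct}), $\mu$ is $F$-invariant. It is thus supported in
$[r-\Delta,r+\Delta]$, which excludes the two outer points. By Poincar\'e
recurrence, its atoms are periodic points of $F$. In the coordinate
$y=(m-r)/\Delta$, the orbit of $r$ is $y_0=0$, $y_{n+1}=1-\beta|y_n|$. Write
$\beta=u/v$ in lowest terms, so that $v\ge2$. By induction,
$y_n=k_n/v^{n-1}$ for $n\ge1$, where $k_1=1$ and $k_{n+1}=v^n-u|k_n|$ is coprime
to $v$. Hence $y_n\ne0$, and $r$ is not periodic. This proves (c).

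(d) Every pattern has conditional probability at most $(1-r+\Delta)^N$.
Proposition~\ref{slope} therefore applies with $\alpha=-\log(1-r+\Delta)$ and
$q=1$, and gives the lower bound. For the upper bound, let $\hat y$ be the centre
of the box containing $Y_w(t-1)$. By (\ref{fluct}) and $\eps\le N^{-1/2}$, we
have $\E|Y_w(t)-F(\hat y)|\le C/\sqrt N$. So the integer
$[Y_w(t)]_\eps-[F(\hat y)]_\eps$ has mean absolute value at most
$1+C/(\eps\sqrt N)$. By Lemma~\ref{cont}(a), the mean entropy of a label given
the preceding one is at most $\log(1/(\eps\sqrt N))+C$.

(e) The probability of a finite raster depends only on its counts $k(t)=Nm(t)$.
So Lemma~\ref{uniform} applies with
$\log|S_k|=\log\binom Nk=N\eta(k/N)+O(\log N)$. The limit $\eps\to0$ follows from
Lemma~\ref{coll}(c) and part (a).
\end{proof}

This example also shows that the error in Theorem~\ref{shape}(a), for one
electrode, has the best possible order. By (d), $f(x)=\hb(e^{-x})$ equals $O(1)$
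at $x=\frac12\log N$ and $\frac12\log N+O(1)$ at $x=\log N$, while $f(0)\ge0$.
Every concave function therefore differs from $f$ by at least
$\frac18\log N-O(1)$ at one of these three points.

\section{Discussion}

We have determined how the entropy of a field potential depends on resolution.
The coexistence proposed by El Boustani and Destexhe [2009] holds exactly in a
deterministic recurrent network. There, the height of the large-scale plateau is
set by the feedback gain alone, while the spikes can be as close to Poisson as
one wishes. The noise-like part of their picture is not specific to any model: it
is forced by extensive entropy.

The position of a plateau thus decides what it means. Well above $N^{-1/2}$ it
describes the population average, and it is compatible with $N$ positive Lyapunov
exponents. Below $N^{-1/2}$, a wide plateau of modest height excludes extensive
entropy, in the quantitative sense of (\ref{increment}) and (\ref{certificate}).
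The final plateau of an extensively chaotic network is out of reach of one
electrode, since it requires of order $N$ bits of precision. By (\ref{law}), an
array can share these bits among its contacts, at a cost of $O(\log N)$ each.

Two modelling choices deserve comment. First, some heterogeneity of the weights is
necessary. The plain firing rate takes only $N+1$ values, so its $\eps$-entropy
never exceeds $\log(N+1)$. Second, synaptic filtering changes little. Let
$\tilde Y(t)=a\tilde Y(t-1)+Y_w(t)$, with $0\le a<1$ and $\tilde Y(0)=0$. The
labels of either signal up to time $t$ determine the other signal at time $t$ to
within $O(\eps/(1-a))$. The two $\eps$-entropies thus differ by at most a
constant depending on $a$. Hence (\ref{growth}), Theorem~\ref{shape} and the
estimates in Theorem~\ref{model}(d,e) carry over.

The general results apply to conductance-based networks such as that of Vogels and
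Abbott [2005], including their transient irregular states. They do not say whether
the entropy of that network, or of cortex, is in fact extensive. Our solvable
example is globally coupled, and its reset was chosen to make it tractable. All
statements concern exact Shannon entropies of noiseless readings, rather than
estimates from finite data, and we have not treated finite-size Lyapunov
exponents. Finally, the deterministic neurons of Section~\ref{neurons} produce
exactly the same spike statistics as stochastic ones. A signal built from spikes
can therefore measure how much entropy a network produces, but it cannot show
whether that entropy comes from chaos or from noise.

\section*{References}

\begin{description}\small

\item Ahmad, M. \& Tanzi, M. [2026] ``Observable Lyapunov exponents for globally
coupled maps in the mean-field limit,'' arXiv:2609.27484.

\item Ball, K. [1986] ``Cube slicing in $\mathbb R^n$,'' Proc. Amer. Math. Soc.
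\textbf{97}, 465--473.

\item Boffetta, G., Cencini, M., Falcioni, M. \& Vulpiani, A. [2002]
``Predictability: a way to characterize complexity,'' Phys. Rep. \textbf{356},
367--474.

\item Brown, E.N., Barbieri, R., Ventura, V., Kass, R.E. \& Frank, L.M. [2002]
``The time-rescaling theorem and its application to neural spike train data
analysis,'' Neural Comput. \textbf{14}, 325--346.

\item Cai, X. \& Zhu, M. [2026] ``Information complexity of inner product and
matrix multiplication via Shannon-to-min-entropy conversion,'' arXiv:2611.02684.

\item Carter, J.L. \& Wegman, M.N. [1979] ``Universal classes of hash
functions,'' J. Comput. Syst. Sci. \textbf{18}, 143--154.

\item Cencini, M., Falcioni, M., Vergni, D. \& Vulpiani, A. [1999] ``Macroscopic
chaos in globally coupled maps,'' Physica D \textbf{130}, 58--72.

\item Cencini, M., Falcioni, M., Olbrich, E., Kantz, H. \& Vulpiani, A. [2000]
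``Chaos or noise: difficulties of a distinction,'' Phys. Rev. E \textbf{62},
427--437.

\item Chung, K.-M., Mitzenmacher, M. \& Vadhan, S. [2013] ``Why simple hash
functions work: exploiting the entropy in a data stream,'' Theory of Computing
\textbf{9}, 897--945.

\item Clark, D.G. [2026] ``Lyapunov spectrum of random neural networks,''
arXiv:2610.12426.

\item El Boustani, S. \& Destexhe, A. [2009] ``Does brain activity stem from
high-dimensional chaotic dynamics? Evidence from the human electroencephalogram,
cat cerebral cortex and artificial neuronal networks,'' arXiv:0904.4217.

\item Gaspard, P. \& Wang, X.-J. [1993] ``Noise, chaos, and
$(\eps,\tau)$-entropy per unit time,'' Phys. Rep. \textbf{235}, 291--343.

\item Han, T.S. [1978] ``Nonnegative entropy measures of multivariate symmetric
correlations,'' Inform. Control \textbf{36}, 133--156.

\item Hochman, M. \& Shmerkin, P. [2012] ``Local entropy averages and projections
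of fractal measures,'' Ann. Math. \textbf{175}, 1001--1059.

\item Hunt, B.R. \& Kaloshin, V.Yu. [1997] ``How projections affect the dimension
spectrum of fractal measures,'' Nonlinearity \textbf{10}, 1031--1046.

\item Kifer, Y. [1988] \emph{Random Perturbations of Dynamical Systems}
(Birkh\"auser, Boston).

\item Luccioli, S. \& Politi, A. [2010] ``Irregular collective behavior of
heterogeneous neural networks,'' Phys. Rev. Lett. \textbf{105}, 158104.

\item Matsumoto, K. \& Sasa, S. [2026] ``Information-theoretic characterization
of macroscopic chaos emerging from the chemical master equation,''
arXiv:2609.11340.

\item McDiarmid, C. [1989] ``On the method of bounded differences,'' in
\emph{Surveys in Combinatorics} (Cambridge University Press), 148--188.

\item Monteforte, M. \& Wolf, F. [2010] ``Dynamical entropy production in spiking
neuron networks in the balanced state,'' Phys. Rev. Lett. \textbf{105}, 268104.

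\item Ng, C.T. \& Nikodem, K. [1993] ``On approximately convex functions,'' Proc.
Amer. Math. Soc. \textbf{118}, 103--108.

\item Olbrich, E., Hegger, R. \& Kantz, H. [1998] ``Analysing local observations
of weakly coupled maps,'' Phys. Lett. A \textbf{244}, 538--544.

\item Shibata, T. \& Kaneko, K. [1998] ``Collective chaos,'' Phys. Rev. Lett.
\textbf{81}, 4116--4119.

\item Vershynin, R. [2012] ``Introduction to the non-asymptotic analysis of
random matrices,'' in \emph{Compressed Sensing} (Cambridge University Press),
210--268; arXiv:1011.3027.

\item Vogels, T.P. \& Abbott, L.F. [2005] ``Signal propagation and logic gating
in networks of integrate-and-fire neurons,'' J. Neurosci. \textbf{25},
10786--10795.

\end{description}

\end{document}
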